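\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{definition} \newtheorem{defn}{Definition}[section]
\newtheorem*{ex}{Example}
\theoremstyle{plain} \newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark} \newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vr}{V^{reg}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Loj}{\L{}ojasiewicz}

\title{Regular Points and Bounded Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

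Wilkie showed (\cite{rexp}, Theorem 5.1) that a nonempty variety defined over a Noetherian differential ring of definable functions contains a regular solution of a square system of equations from that ring. Jones and Wilkie (\cite{jw}, Theorem 1.4) reached the same conclusion, using extra variables, for \emph{locally tame} functions in a definably complete field. These are the smooth functions whose restrictions to boxes of side at most $1$ are definable in a fixed o-minimal, polynomially bounded reduct.

We strengthen the conclusion of the Jones--Wilkie theorem and weaken its hypothesis. Zero sets are replaced by all sets defined with bounded quantifiers, with any number of alternations (Theorem \ref{main}), and for zero sets the extra variables are removed (Theorem \ref{zerosets}). The o-minimal reduct is replaced by a \Loj{} inequality along curves. This inequality holds for locally tame functions, and we prove that it also holds for Noetherian functions in every definably complete field (Theorem \ref{noeth}).

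We then show that the inequality forces the restricted functions to generate a polynomially bounded, locally o-minimal structure. In particular, definably complete restricted exponential fields are polynomially bounded. Berarducci and Gallinaro (\cite{bg}) proved this assuming Schanuel's conjecture and left the unconditional statement as an open problem. We end with examples showing that neither the inequality nor the bounds on the quantifiers can be omitted.

Noetherian varieties in definably complete structures were desingularized by Servi (\cite{servi}). In the polynomially bounded o-minimal case, an argument for zero sets without extra variables appears in Johnson's paper (\cite{johnson}, Section 3), and our proof of Theorem \ref{zerosets} is of the same kind. Over $\R$, bounded quantifiers can be handled by the theorems of Gabrielov (\cite{gab}), of Rolin, Speissegger and Wilkie (\cite{rsw}) and of Rambaud (\cite{rambaud}). In our setting a bounded zero set may have infinitely many components, and we argue differently. The use of derivations to detect implicit definability comes from \cite{local}, and the idea of combining \Loj{} inequalities with Taylor polynomials comes from \cite{gab}.

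\section{\Loj{} families}

Throughout, $\M$ is a definably complete expansion of a real closed field $\bar M=\langle M,<,+,\cdot,0,1\rangle$. \emph{Definable} allows parameters, $|x|$ is the Euclidean norm and $\fr X=\overline X\setminus X$. We use the following facts freely (see \cite{ivp}, \cite{servi}). Boxes are definably connected. Continuous definable maps take closed bounded definable sets to closed bounded sets, and a decreasing definable family of nonempty closed bounded sets has nonempty intersection. Taylor's theorem, the implicit function theorem and uniqueness for linear differential equations hold for definable functions.

For smooth $f_1,\ldots,f_p:M^n\to M$, let $Q$ be the sum of the squares of the $p\times p$ minors of their Jacobian matrix, and put
$$
\Vr(f_1,\ldots,f_p)=\{x\in M^n: f_1(x)=\cdots=f_p(x)=0,\ Q(x)>0\}.
$$
When $p=0$ we take $Q=1$.

Fix a family $\F$ of definable smooth functions $M^k\to M$, for various $k$. Let $R_n$ be the $\Q$-algebra generated by $x_1,\ldots,x_n$ and all $(D^\alpha f)(x_{i_1},\ldots,x_{i_k})$ with $f\in\F$ and $i_j\le n$. For $A\subseteq M$, let $R_n^A$ consist of the functions $g(a,\cdot)$ with $g\in R_{k+n}$ and $a\in A^k$, for some $k$. A \emph{curve over $A$} is a set $\Gamma=\Vr(f_1,\ldots,f_{n-1})$ with $f_i\in R_n^A$, taken together with its equations. The associated function $Q$ vanishes on $\fr\Gamma$.

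\begin{defn}
We call $\F$ a \emph{\Loj{} family} if for all $f_1,\ldots,f_{n-1}\in R_{k+n}$ and $r\in M$ there is $L\in\N$ with the following property. If $\Gamma_a=\Vr(f_1(a,\cdot),\ldots,f_{n-1}(a,\cdot))$, $c\in\fr\Gamma_a$ and $|a|,|c|\le r$, then
\begin{equation}\label{loj}
Q(x)\ge|x-c|^L\quad\text{for all }x\in\Gamma_a\text{ sufficiently close to }c.
\end{equation}
\end{defn}

\begin{propn}\label{tame}
Suppose that, given finitely many functions in $R_n$ and a point of $M^n$, the restrictions of these functions to some box around the point generate an o-minimal, polynomially bounded expansion of $\bar M$. Then $\F$ is a \Loj{} family. In particular, every family of locally tame functions is one.
\end{propn}
\begin{proof}
Let $c\in\fr\Gamma_a$. By o-minimality, $\{x\in\Gamma_a:|x-c|=t\}$ is finite and nonempty for small $t>0$. Let $\mu(t)$ be the minimum of $Q$ on this set, and let $e(a,c)=\lim_{t\to0^+}t\mu'(t)/\mu(t)$. For a family of positive functions definable in a polynomially bounded o-minimal field, such limits exist, are bounded by integers and take only finitely many values (\cite{growth}). Thus $e$ is definable in $\M$ and is bounded near every point of $M^{k+n}$.

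It follows that the values of $e$ with $|a|,|c|\le r$ are bounded. If there are any, their supremum is within $1$ of one of them, and so is less than some $L\in\N$. Then $\mu(t)/t^L$ is decreasing near $0$, whence $\mu(t)\ge t^{L+1}$ for small $t$.
\end{proof}

\begin{ex}
Let $\M$ be a proper elementary extension of $\langle\R_{an},\sin\rangle$ and let $\omega\in M$ be infinite. By the addition formula, the Proposition applies to $\F=\{\sin\omega x\}$. This function has infinitely many isolated zeros in $[0,1]$, so it is not locally tame for any choice of reduct.
\end{ex}

In the rest of this section and in the next, $\F$ is a \Loj{} family.

\begin{lemma}\label{flat}
Let $g,f_1,\ldots,f_p\in R_n^M$ and $a\in X=\Vr(f_1,\ldots,f_p)$. If $g|_X$ vanishes at $a$ together with all its derivatives, then $g$ vanishes on $X$ near $a$.
\end{lemma}
\begin{proof}
We may assume that near $a$ the set $X$ is a graph over a box $U$ in the variables $\tilde x=(x_1,\ldots,x_{n-p})$. Suppose that $g$ is nonzero at the point above $u\in U$. Let $x(s)$ be the point above $\tilde a+s(u-\tilde a)$, let $h(s)=g(x(s))$, and let $s_0\in[0,1)$ be greatest such that $h$ vanishes on $[0,s_0]$. All derivatives of $h$ vanish at $s_0$. The equations
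$$
f_1(x)=\cdots=f_p(x)=0,\qquad \tilde x=\tilde a+s(u-\tilde a),\qquad wg(x)=0
$$
define a curve in the variables $(x,s,w)$. It contains $(x(s),s,0)$ exactly when $h(s)\ne0$, so $c=(x(s_0),s_0,0)$ is in its frontier. On this curve, near $c$, row operations give $Q=O(h(s)^2+w^2h'(s)^2)$. This is $O(|s-s_0|^L)$ for every $L$, contrary to \eqref{loj}.
\end{proof}

\begin{thm}\label{zerosets}
Let $R\subseteq R_n^M$ be a $\Q$-algebra which contains $x_1,\ldots,x_n$ and is closed under partial differentiation. Suppose that $f,g_1,\ldots,g_k\in R$ and that $S=\{f=0,\ g_1>0,\ldots,g_k>0\}$ is nonempty. Then $S$ meets $\Vr(f_1,\ldots,f_n)$ for some $f_1,\ldots,f_n\in R$.
\end{thm}
\begin{proof}
Take $p$ maximal such that $S$ meets some $X=\Vr(f_1,\ldots,f_p)$ with $f_i\in R$. Put $G=Qg_1\cdots g_k$ and $H=1/G+|x|^2$. The sets $\{x\in S\cap X:H(x)\le s\}$ are closed and bounded, so there is a point $a\in S\cap X$ at which $(H,x_1,\ldots,x_n)$ is lexicographically least.

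We may assume that the minor $\Delta$ formed from the last $p$ columns is nonzero at $a$. For $j\le n-p$, let $D_jg$ be the Jacobian determinant of $g,f_1,\ldots,f_p$ with respect to $x_j$ and the last $p$ variables. In the local coordinates $x_1,\ldots,x_{n-p}$ on $X$, the operator $D_j$ is $\Delta\,\partial/\partial x_j$. If $g\in R$ and $g(a)=0$, then $D_jg(a)=0$ by the maximality of $p$. Iterating this and applying Lemma \ref{flat}, we find that every $g\in R$ with $g(a)=0$ vanishes on $X$ near $a$.

In particular $S$ contains a neighbourhood of $a$ in $X$, so $H|_X$ has a local minimum at $a$. The functions $G^2D_jH\in R$ therefore vanish at $a$, and hence on $X$ near $a$. So $H$ is constant there. The same argument now applies to $x_1,\ldots,x_n$ in turn. Thus $a$ is isolated in $X$, and $p=n$.
\end{proof}

By Proposition \ref{tame}, this contains Theorem 1.4 of \cite{jw}, with $m=0$ in the notation used there.

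\section{Bounded quantifiers}\label{bq}

\begin{defn}
A \emph{bounded formula} is one built from inequalities $g(x)>0$, with $g$ in some $R_n$, by Boolean connectives and the quantifiers $\exists z\,(|z|\le g(x)\land\cdots)$ and $\forall z\,(|z|\le g(x)\to\cdots)$, where $z$ is not among the variables $x$. Following \cite{jw}, we say that $b\in M^n$ is \emph{$\F$-defined over $A$} if $(b,w)\in\Vr(f_1,\ldots,f_{n+m})$ for some $m\ge0$, $w\in M^m$ and $f_i\in R^A_{n+m}$.
\end{defn}

Systems can be combined so that the Jacobian is block triangular. Hence a tuple is $\F$-defined over $A$ if and only if its coordinates are, the notion is transitive, and the elements $\F$-defined over $A$ form a field.

Let $\cN\succ\M$, with domain $N$, be saturated in a cardinal greater than the sizes of $M$, $\F$ and the language. Let $R$ be a $\Q$-algebra of definable smooth functions on $N^n$ which contains the coordinates and is closed under partial differentiation. For $a\in N^n$, let $k(a)$ be the field generated by the values $g(a)$ with $g\in R$, and put
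$$
I(a)=\{g\in R:g(a)=0\},\quad T(a)=\{v\in k(a)^n:\nabla g(a)\cdot v=0\text{ for all }g\in I(a)\}.
$$
On a Hahn field $\kappa((\varepsilon^\R))$ we write $\nu$ for the valuation and $\theta$ for the derivation $\varepsilon\,d/d\varepsilon$. Note that $\nu(\theta z)=\nu(z)$ whenever $\nu(z)>0$.

\begin{lemma}\label{series}
Let $a,b\in N^n$ and $t=|b-a|>0$. Suppose that $t$ is less than every positive element of $k(a)$, and that each $g\in R$ is bounded by $1/t$ on the segment from $a$ to $b$. Then there are a field $\kappa\supseteq k(a)$ and a homomorphism $g\mapsto\bar g$ from $R$ to $\kappa((\varepsilon^\R))$ such that, with $u_i=\bar x_i-a_i$, the following hold.
\begin{enumerate}
\item[(i)] $\bar g=0$ if and only if $|g(b)|\le t^L$ for all $L\in\N$.
\item[(ii)] $\nu(\bar g-g(a))>0$ for all $g$. Also $u\ne0$, and $u_i=0$ if $a_i=b_i$.
\item[(iii)] $\theta\bar g=\overline{\nabla g}\cdot\theta u$ for all $g$.
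\item[(iv)] For each $v\in T(a)$ there is a derivation $\delta$ of $\kappa$ which, applied to coefficients, satisfies $\delta\bar g=\overline{\nabla g}\cdot(v+\delta u)$ for all $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $N$ bounded by some $t^{-L}$ form a convex subring, whose maximal ideal consists of those bounded by every $t^L$. Its residue field $K$ has the real valuation $\nu(z)=\sup\{\lambda\in\Q:|z|\le t^\lambda\}$, which is trivial on $k(a)$. Extend $K$ to a maximal valued field with value group $\R$ and algebraically closed residue field, and extend $k(a)$ to a coefficient field $\kappa$. By Kaplansky's uniqueness theorem for maximal immediate extensions in residue characteristic zero (\cite{kap}), the extension is isomorphic over $\kappa$ to $\kappa((\varepsilon^\R))$.

Let $\bar g$ be the image of $g(b)$. Then (i) holds and $\min_i\nu(u_i)=1$. Taylor's theorem gives the convergent expansion
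$$
\bar g=\sum_\alpha D^\alpha g(a)\,u^\alpha/\alpha!,
$$
and (ii) and (iii) follow. If $v\in T(a)$, then $g(a)\mapsto\nabla g(a)\cdot v$ is well defined and extends to a derivation $\delta$ of $\kappa$. Applying $\delta$ to the expansion gives (iv).
\end{proof}

Let $\cO$ be the convex hull of $M$ in $N$. By elementarity, \eqref{loj} holds in $\cN$ whenever $a$ and $c$ have coordinates in $\cO$. From now on $B$ denotes a finite subset of $\cO$, and $\cl(B)$ is the set of elements of $\cO$ which are $\F$-defined over $B$ with the witness $w$ in $\cO^m$.

\begin{lemma}\label{frontier}
Let $\Gamma\subseteq N^n$ be a curve over $B$ and let $c\in\cO^n\cap\fr\Gamma$. Then $c\in\Vr(g_1,\ldots,g_n)$ for some $g_i\in R_n^B$.
\end{lemma}
\begin{proof}
Take $R=R_n^B$. We must show that $T(c)=0$, so suppose that $0\ne v\in T(c)$. By saturation and \eqref{loj}, there is $b\in\Gamma$ such that $t=|b-c|$ is less than all positive elements of $M$ and of $k(c)$, and $Q(b)\ge t^L$ for some $L$. Apply Lemma \ref{series} to $c$ and $b$. Then $0<\nu(\bar Q)<\infty$. So if the $f_i$ are the equations of $\Gamma$, the $n-1$ vectors $\overline{\nabla f_i}$ are independent. They annihilate both $\theta u\ne0$ and $v+\delta u$. Hence $v+\delta u=\lambda\,\theta u$ for some $\lambda$, and $\nu(\lambda)<0$ because $v\ne0$. But then $\delta\bar Q=\lambda\,\theta\bar Q$, which is impossible since $\nu(\delta\bar Q)\ge\nu(\bar Q)=\nu(\theta\bar Q)$.
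\end{proof}

\begin{lemma}\label{generic}
Let $\Gamma\subseteq N^n$ be a curve over $B$, and let $c\in\cO^n\cap\overline\Gamma$ with $c_1\notin\cl(B)$. Then
\begin{enumerate}
\item[(i)] $c\in\Gamma$;
\item[(ii)] every $g\in R_n^B$ with $g(c)=0$ vanishes on $\Gamma$ near $c$;
\item[(iii)] the minor $\Delta$ obtained by deleting the first column of the Jacobian is nonzero at $c$, so $x_1$ parametrizes $\Gamma$ near $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{frontier}. So does (ii), for otherwise $(c,0)$ would be in the frontier of the curve obtained by adding a variable $w$ and the equation $wg(x)=0$.

Suppose that $\Delta(c)=0$. Let $e$ be the point of the closed set $Z=\{x\in\overline\Gamma:x_1=c_1,\ \Delta(x)=0\}$ at which $(|x|^2,x_1,\ldots,x_n)$ is lexicographically least. As $|e|\le|c|$, parts (i) and (ii) apply to $e$. Let $Dg$ be the Jacobian determinant of $g$ together with the equations of $\Gamma$. Then $D$ is a nowhere zero vector field along $\Gamma$, and by (ii) any $g\in R_n^B$ with $Dg(e)=0$ is constant on $\Gamma$ near $e$. Since $Dx_1=\Delta$, the set $Z$ contains a neighbourhood of $e$ in $\Gamma$. Now each of $|x|^2,x_1,\ldots,x_n$ in turn has a local minimum on $\Gamma$ at $e$, and so is locally constant. This makes $e$ an isolated point of a curve, which is absurd.
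\end{proof}

\begin{propn}\label{constant}
Let $\phi(x_1,\ldots,x_n)$ be a bounded formula, let $\Gamma\subseteq N^n$ be a curve over $B$ and let $c\in\Gamma\cap\cO^n$ with $c\notin\cl(B)^n$. Then the truth value of $\phi$ is constant on $\Gamma$ near $c$.
\end{propn}
\begin{proof}
We use induction on $\phi$, for all $n$, $B$ and $\Gamma$ at once, allowing dummy variables. We may assume that $c_1\notin\cl(B)$. Lemma \ref{generic}(ii) and continuity deal with atomic formulas, and connectives are immediate. So let $\phi$ be $\exists z\,\psi(x,z)$, where the Proposition holds for $\psi$ and $\psi$ implies $|z|\le g(x)$.

Parametrize $\Gamma$ near $c$ by $\gamma:I\to\Gamma$, where $I$ is an open interval around $c_1$, $\gamma_1(s)=s$ and $|\gamma(s)-c|<1$. For some $r\in M$ we have
$$
Y:=\{(s,z)\in I\times N:\psi(\gamma(s),z)\}\subseteq I\times[-r,r].
$$
Let $E\subseteq I\times[-r,r]$ be the set of points of $I\times N$ at which membership of $Y$ fails to be locally constant along the horizontal line or along the vertical line. An open box in $I\times N$ which misses $E$ is either contained in $Y$ or disjoint from it.

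Let $(s,z)\in E$. The inductive hypothesis, applied to the curves $\Gamma\times\{z\}$ and $\{\gamma(s)\}\times N$, gives $\gamma(s)\in\cl(B,z)^n$ or $z\in\cl(B,\gamma(s))$. In the first case, regard $z$ as a variable in the witnessing system. In the second, regard $\gamma(s)$ as variable and add the equations of $\Gamma$. Either way we obtain a curve over $B$ which contains $(\gamma(s),z,w)$ for some tuple $w$ from $\cO$. By saturation, finitely many curves $\Lambda_1,\ldots,\Lambda_l$ and a single bound $|w|\le\rho\in M$ suffice for all points of $E$.

\begin{claim}
Each point $(c_1,d)$ lies in an open box $I'\times J$ such that the projection of $Y\cap(I'\times J)$ to $I'$ is either empty or all of $I'$.
\end{claim}

This is clear unless $(c_1,d)\in\overline E$. Suppose that $E_0\subseteq E$ is definable and $(c_1,d)\in\overline{E_0}$. The lifts $(\gamma(s),z,w)\in\Lambda_i$ of points of $E_0$, with $|w|\le\rho$, form a bounded set. So for some $i$ its closure contains a point $e=(c,d,w)$. By Lemma \ref{generic}, $e\in\Lambda_i$, the coordinate $x_1$ parametrizes $\Lambda_i$ near $e$, and the equations of $\Gamma$ hold there. Thus near $e$ the curve $\Lambda_i$ has the form $(\gamma(s),h(s),w(s))$. Call such a function $h$ a \emph{branch}. Its graph meets $E_0$ in every neighbourhood of $(c_1,d)$. By the inductive hypothesis on $\Lambda_i$, membership of $Y$ is constant on this graph near $(c_1,d)$.

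Any two branches agree near $c_1$. Indeed, if they come from $e\in\Lambda_i$ and $e'\in\Lambda_j$, take the equations of $\Lambda_i$ and $\Lambda_j$ in disjoint variables and add $x_1=x_1'$. By Lemma \ref{generic}(iii) these define a curve over $B$ through $(e,e')$. The function $z-z'$ vanishes at this point, and hence nearby on the curve.

Taking $E_0=E$ gives a branch $h$. Then $(c_1,d)$ is not in the closure of $E\setminus\operatorname{graph}(h)$, since that set would give a different branch. So there is a box $I'\times J$ around $(c_1,d)$, with $h(I')\subseteq J$, in which $E$ is contained in the graph of $h$ and membership of $Y$ is constant on the graph. It is also constant on the parts of the box above and below the graph, as these are open, definably connected and miss $E$. All three pieces project onto $I'$, and the Claim follows.

Finally, if $c_1$ is in the closure of the projection of $Y$, then some $(c_1,d)$ lies in $\overline Y$, because $Y$ is bounded. By the Claim, $c_1$ is then interior to the projection. This completes the induction.
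\end{proof}

Applying the Proposition to the curve $\{a\}\times N$, we see that for bounded $\phi$ and $a\in\cO^k$,
\begin{equation}\label{boundary}
\text{every boundary point of }\{z:\phi(a,z)\}\text{ which lies in }\cO\text{ belongs to }\cl(a).
\end{equation}
We can now prove our main result.

\begin{thm}\label{main}
Let $\M$ be definably complete, let $\F$ be a \Loj{} family and let $A\subseteq M$. Suppose that $X\subseteq M^n$ is nonempty and is defined by a bounded formula with parameters from $A$. Then there are $m\ge0$ and $f_1,\ldots,f_{n+m}\in R^A_{n+m}$ such that
$$
\Vr(f_1,\ldots,f_{n+m})\cap(X\times M^m)\ne\emptyset.
$$
\end{thm}
\begin{proof}
First let $n=1$. By \eqref{boundary} and $\M\prec\cN$, every boundary point of $X$ is $\F$-defined over $A$ in $\M$. If $X$ contains none of them, then by definable completeness it contains an interval $(p,q)$, each endpoint of which is a boundary point or $\pm\infty$. This interval contains an $\F$-defined point, namely one of $0$, $p+1$, $q-1$ and $(p+q)/2$.

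In general, apply this case to the set of $r$ for which $X$ meets $[-r,r]^n$, obtaining such an $r$ which is $\F$-defined over $A$. Then apply it $n$ more times to choose the coordinates of a point of $X\cap[-r,r]^n$, each $\F$-defined over $A$, $r$ and the earlier ones. All the sets involved are defined by bounded formulas, and transitivity finishes the proof.
\end{proof}

\section{Noetherian functions}

\begin{defn}
A function $M^n\to M$ is \emph{Noetherian} if it belongs to a finitely generated $M$-algebra of definable smooth functions on $M^n$ which contains the coordinates and is closed under the partial derivatives $\partial_1,\ldots,\partial_n$.
\end{defn}

Over $\R$ such functions are analytic. In $\M$ we have no convergent series, and the difficulty is to show that a quantity which vanishes to infinite order at a singular point is really zero. We will do this by showing that the distance from a leaf of the associated foliation to a suitable algebraic variety has bounded logarithmic derivative. The calculation, in Step 2 below, is a form of the Bott connection.

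\begin{thm}\label{noeth}
In a definably complete structure, every family of Noetherian functions is a \Loj{} family.
\end{thm}
\begin{proof}
Any finite subset of $R_n^M$ lies in an algebra $R$ as in the definition, and the same is true in every elementary extension of $\M$. By compactness it is therefore enough to prove \eqref{loj}, with some $L$, for a single curve $\Gamma$ with equations in $R$ and a single $c\in\fr\Gamma$. Suppose that this fails. Then in $\cN$ there is a point $b$ of $\Gamma$ such that $|b-c|$ is less than every positive element of $M$ and
\begin{equation}\label{bad}
0<Q(b)\le|b-c|^L\quad\text{for all }L\in\N.
\end{equation}

We use the notation $I(a)$, $k(a)$, $T(a)$ of Section \ref{bq} for the algebra $R$. Call $a\in N^n$ an \emph{approximation} if $|b-a|$ is less than every positive element of $k(a)$, and $a$ agrees with $b$ in some set of coordinates onto which $T(a)$ projects bijectively. The point $c$ is an approximation, since $k(c)=M$ and $T(c)=0$.

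\begin{claim}
Let $a\ne b$ be an approximation, let $t=|b-a|$ and let
$$
P=\{g\in R:|g(b)|\le t^L\text{ for all }L\in\N\}.
$$
Then there is an approximation $a^*$ with $I(a^*)=P$ and $\dim T(a^*)>\dim T(a)$.
\end{claim}

Granting this, apply it repeatedly, starting at $c$. The dimensions increase, so we must arrive at $b$. Since $\dim T(b)\le1$, we arrive at the first step. By \eqref{bad} this gives $Q\in I(b)$, a contradiction.

We now prove the Claim. Each element of $R$ is bounded by an element of $M$ on the unit ball around $c$, and $M\subseteq k(a)$. So Lemma \ref{series} applies, and $P$ is its kernel. Thus $P$ is a prime ideal. Also $P\subseteq I(c)$, and $R/P$ is ordered by evaluation at $b$.

\emph{Step 1. Rank and regularity.} Let $q$ be the rank, over the fraction field of $R/P$, of the gradients of the elements of $P$. In Lemma \ref{series}, the vectors $\overline{\nabla g}$ with $g\in P$ annihilate $\theta u$ and each $v+\delta u$. In the coordinates singled out by the approximation $a$, the vector $\theta u\neq0$ vanishes, while $v+\delta u$ agrees with $v$. Letting $v$ run through a basis of $T(a)$, we get $\dim T(a)+1$ independent vectors. Hence
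\begin{equation}\label{rank}
n-q>\dim T(a).
\end{equation}

An ideal of $R$ which is contained in $I(c)$ and closed under the $\partial_i$ is zero, because along each line through $c$ its generators satisfy a linear differential system with initial value $0$. So the Taylor map at $c$ is injective and $R$ is a domain. By a theorem of Seidenberg (\cite{seid}), the ideal of the singular locus of a finitely generated domain over a field of characteristic zero is closed under all derivations over that field. This ideal is nonzero, so it is not contained in $I(c)$. Therefore $R_P$ is regular.

Choose $g=(g_1,\ldots,g_q)$ from $P$ and number the variables so that the Jacobian matrix $\Theta$ of $g$ with respect to the last $q$ variables is invertible over $R_P$. Extend $g$ by elements $f=(f_1,\ldots,f_r)$ of $P$ to a regular system of parameters of $R_P$. Either tuple may be empty.

\emph{Step 2. A differential inequality.} Let $\eta_1,\ldots,\eta_k$ generate the $R$-module of derivations of $R$ over $M[x_1,\ldots,x_n]$. The brackets $[\partial_m,\eta_j]$ belong to this module, say $[\partial_m,\eta_j]=\sum_l C_{mjl}\eta_l$ with $C_{mjl}\in R$. Subtract $R_P$-linear combinations of $\partial_{n-q+1},\ldots,\partial_n$ from $\partial_i$ (for $i\le n-q$) and from $\eta_j$, so as to obtain derivations $D_i$ and $E_j$ which kill $g$. By the definition of $q$ we have $D_iP\subseteq PR_P$, so
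$$
D_if=A_if+B_ig
$$
for some matrices $A_i,B_i$ over $R_P$. Since the $\partial_m$ commute, we also have
\begin{equation}\label{bracket}
[D_i,E_j]=\sum_{m,l}(D_ix_m)\,C_{mjl}\,E_l.
\end{equation}
Indeed, the difference of the two sides is a combination of the $\partial_m$ which kills $g$ and $x_1,\ldots,x_{n-q}$, and so it is zero.

Let $J$ be the $r\times k$ matrix with columns $E_jf$. The $\partial_m$ and $\eta_j$ generate all derivations of $R$ over $M$. By the Jacobian criterion, the matrix of their values on $(g,f)$ has rank $q+r$ modulo $P$. It follows that $J$ has rank $r$ modulo $P$. As $R/P$ is ordered, $G=JJ^T$ is invertible over $R_P$. Choose $h\in R\setminus P$ with $hP\subseteq(g,f)R$ which is a common denominator for the coefficients of $D_i$ and $E_j$ and the entries of
$$
\Theta^{-1},\quad A_i,\quad B_i,\quad E_jA_i,\quad E_jB_i,\quad J,\quad G^{-1}.
$$
Let $W=\{x\in N^n:g(x)=0,\ h(x)\ne0\}$. We show the following.

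\begin{quote}
$(*)$ Let $\beta:(0,t]\to W$ be definable and continuous. Suppose that near $0$ it is $C^1$, with $\beta$ and $\dot\beta$ bounded, and that $|f(\beta(s))|/|h(\beta(s))|^3\to0$ as $s\to0$. Then $f\circ\beta=0$.
\end{quote}

Evaluate everything along $\beta$, near $0$. There $d/ds=\sum_{i\le n-q}\dot\beta_iD_i$. Put $A=\sum_i\dot\beta_iA_i$. Using \eqref{bracket} and $\sum_i\dot\beta_iD_ix_m=\dot\beta_m$, we obtain
$$
\dot f=Af,\qquad \dot J=AJ+JC+\Xi,
$$
where the entries $\sum_m\dot\beta_mC_{mjl}$ of $C$ are bounded, and the columns $\sum_i\dot\beta_i(E_jA_i)f$ of $\Xi$ are $O(|f|/|h|)$. Let
$$
z=G^{-1}f,\qquad w=J^Tz,\qquad \rho=f^TG^{-1}f=|w|^2.
$$
When we differentiate $\rho$, the terms containing $A$ cancel:
$$
\dot\rho=2z^T\dot f-2z^T\dot JJ^Tz=-2w^TCw-2z^T\Xi w.
$$
Now $f=Jw$, so $z=O(|w|/h^2)$, and the last term is $O(\rho|f|/|h|^3)$. Hence $|\dot\rho|\le K\rho$ near $0$, for some $K\in N$. Also $\rho=O(|f|^2/|h|)$ tends to $0$. Take $s_0$ small, with $Ks_0<1$. On $(0,s_0]$ the mean value theorem gives $\sup\rho\le Ks_0\sup\rho$, so $\rho$ and hence $f$ vanish there. Finally, $f$ satisfies the linear system $D_if=A_if$ on the manifold $W$, so its zero set is open and closed in $W$. This proves $(*)$.

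\emph{Step 3. Construction of a path.} Choose $l\ge1$ with $|h(b)|\ge3t^l$, and put $L=4l+1$. Let a tilde denote the Taylor polynomial of degree $L$ at $a$. The set
$$
S=\{y\in N^n:|\tilde h(y)|\ge2|y|^l,\ |\tilde g(y)|\le|y|^L,\ |\tilde f(y)|\le|y|^L\}\cup\{0\}
$$
is semialgebraic over $k(a)$ and contains $b-a$. By the local conic structure theorem (\cite{bcr}, 9.3.6), a norm-preserving semialgebraic homeomorphism identifies $S$ with a cone, inside a ball whose radius lies in the real closure of $k(a)$. That radius exceeds $t$. So there is a continuous semialgebraic path $y:[0,t]\to S$ with $|y(s)|=s$ and $y(t)=b-a$.

Put $p=p(s)=a+y(s)$, for $0<s\le t$, and let $C_0$ stand for various constants in $M$. Note that $C_0s<1/2$. By Taylor's theorem, $|h(p)|\ge s^l$ and $|g(p)|,|f(p)|\le2s^L$. In particular $\|\Theta(p)^{-1}\|\le C_0s^{-l}$. Hence
$$
\zeta\mapsto\zeta-\Theta(p)^{-1}g(p+(0,\zeta))
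$$
maps the ball $|\zeta|\le s^{l+1}$ in $N^q$ into itself and contracts distances by a factor $1/2$. It has a unique fixed point $\zeta(s)$, found by minimizing the displacement. Let $\beta(s)=p(s)+(0,\zeta(s))$. Then $g(\beta)=0$ and
\begin{equation}\label{close}
|\beta-p|\le C_0s^{-l}|g(p)|\le C_0s^{L-l}.
\end{equation}
By uniqueness and the implicit function theorem, $\beta$ is continuous, and is $C^1$ wherever $y$ is. By \eqref{close}, $|h(\beta)|\ge s^l/2$ and $|f(\beta)|\le C_0s^{L-l}$. Thus $\beta$ lies in $W$ and $|f(\beta)|/|h(\beta)|^3\le C_0s$.

It remains to bound $\dot\beta$ near $0$. A semialgebraic function which is $O(s^j)$ has derivative $O(s^{j-1})$. So $\dot y$ is bounded and $\tilde g(y(s))$ has derivative $O(s^{L-1})$. With \eqref{close}, this gives $dg(\beta)\dot y=O(s^{L-l})$. But $dg(\beta)\dot\beta=0$, so $\Theta(\beta)\dot\zeta=O(s^{L-l})$ and $\dot\zeta=O(s^{L-2l})$. Hence $\dot\beta$ is bounded and $(*)$ applies.

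Let $a^*=\beta(t)$. Then $g$ and $f$ vanish at $a^*$ and $h$ does not, so $P\subseteq I(a^*)$. Since $p(t)=b$ and the $g_i$ lie in $P$, \eqref{close} shows that $|a^*-b|$ is less than every power of $t$. So each element of $R\setminus P$ has absolute value at least some power of $t$ at $a^*$. It follows that $I(a^*)=P$, and that every positive element of $k(a^*)$ exceeds $|a^*-b|$. Moreover $T(a^*)$ projects bijectively onto the first $n-q$ coordinates, in which $a^*$ and $b$ agree. Together with \eqref{rank}, this proves the Claim and the Theorem.
\end{proof}

\section{Consequences for restricted functions}

Let $\M_0$ be the expansion of $\bar M$ by the restrictions of the functions in $\F$ to bounded boxes. Every set definable in $\M_0$ is defined by a bounded formula with parameters. To see this, write each quantified variable as a quotient of two variables from $[-1,1]$ and clear denominators in the polynomial conditions. The arguments of a restricted function can be recovered from these quotients by bounded quantifiers.

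\begin{cor}\label{polybdd}
If $\F$ is a \Loj{} family, then $\M_0$ is polynomially bounded. It is also locally o-minimal, that is, the boundary of a definable subset of $M$ has no accumulation points.
\end{cor}
\begin{proof}
For polynomial boundedness it suffices to show that any $\chi:(0,1]\to(0,1]$ definable in $\M_0$ is bounded below by a power of $s$ near $0$. By \eqref{boundary}, saturation and transfer to $\M$, there are $\rho\in M$ and finitely many curves over $M$ such that each $(s,\chi(s))$ lifts to a point of norm at most $\rho$ on one of them. Add to each curve a variable $w$ and the equation $x_2w=0$, and take $w=0$ in the lifts. Then $Q\le C\chi(s)^2$ at every lift, for some $C\in M$.

Let $L\ge1$ be such that \eqref{loj} holds for these curves whenever $|c|\le\rho$. Suppose that $C\chi(s)^2<s^L$ for arbitrarily small $s$. The corresponding lifts to one of the curves accumulate at a point $c$ with $c_1=0$ and $Q(c)=0$. This is a frontier point, and at these lifts $Q(x)<s^L\le|x-c|^L$, a contradiction.

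For the second statement, work in $\cN$ and fix $r\in M$. By \eqref{boundary} and saturation, the boundary points in $[-r,r]$ are covered by the projections of finitely many sets $Z=\Vr(f_1,\ldots,f_m)\cap\{|x|\le\rho\}\subseteq N^m$, with $\rho$ and the parameters in $M$. Each $Z$ is discrete. It is also closed. For if $c\in\fr Z$, then $\{c\}\times[0,1]$ lies in the frontier of the curve $\Vr(f_1,\ldots,f_m)\times N$. By Lemma \ref{frontier} and saturation, this segment would be a finite union of discrete sets, which is impossible. Thus every definable subset of $Z$ is closed and bounded, and has closed projection. So the projection of $Z$ has no accumulation points.
\end{proof}

When $M=\R$, applying this to a set and to its image under $x\mapsto1/x$ shows that $\M_0$ is o-minimal. So over $\R$ the \Loj{} families are exactly the locally tame ones. Over other fields we obtain the answer to the problem in \cite{bg}.

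\begin{cor}
Let $\langle\bar M,\mathrm e\rangle$ be definably complete, where $\mathrm e(0)=1$, $\mathrm e'=\mathrm e$ on $(-1,1)$ and $\mathrm e=0$ elsewhere. Then $\langle\bar M,\mathrm e\rangle$ is polynomially bounded.
\end{cor}
\begin{proof}
Let $u=1/(1+x^2)$ and $f=\mathrm e(xu)$. Then $u'=-2xu^2$ and $f'=(1-x^2)u^2f$, so $f$ is Noetherian. Since $\mathrm e(x)=\mathrm e(x/2)^2$ on $(-1,1)$, the function $\mathrm e$ is definable from $f|_{(-1,1)}$. Now apply Theorem \ref{noeth} and Corollary \ref{polybdd}.
\end{proof}

The applications in \cite{jw} assume model completeness. For restricted functions this assumption is automatic, over any real closed field.

\begin{cor}
Let $\M$ be o-minimal and polynomially bounded. Let $\G$ be a family of definable smooth functions, each defined near some $[-1,1]^n$, which is closed under partial differentiation. Then $\langle\bar M,(g|_{[-1,1]^n})_{g\in\G}\rangle$ has a model complete theory.
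\end{cor}
\begin{proof}
Form $\F$ by substituting $2x_i/(1+x_i^2)$ for each $x_i$ in the members of $\G$. The functions in $R_n$ then have existentially definable graphs. As at the start of this section, every $0$-definable set is defined by a bounded formula, now without parameters. All models of the theory are polynomially bounded (\cite{growth}), so Theorem \ref{main} applies in each of them.

We show by induction on $n$ that $0$-definable subsets of $M^n$ are existentially definable, the case $n=0$ being trivial. Let $h:M^n\to M$ be $0$-definable. In every model, $h(x)$ is $\F$-defined over $x$. By compactness and uniform finiteness, $M^n$ is a finite union of $0$-definable sets on each of which a fixed square system has a fixed number of regular solutions, and $h(x)$ is a fixed entry in their lexicographically ordered list. These sets are existentially definable by induction, and hence so is the graph of $h$. Cell decomposition now gives the statement for $n+1$.
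\end{proof}

\section{Two counterexamples}

Theorem \ref{main} fails if we allow one unbounded universal quantifier, and also if we replace the \Loj{} inequality by o-minimality.

\begin{propn}
There are a smooth function $f:\R\to\R$ and a number $\lambda$ which is not $\{f\}$-defined over $\emptyset$, with either one of the following properties.
\begin{enumerate}
\item[(a)] $f$ is definable in $\R_{an}$, and $\forall y\,(y^2(f(y)-x)^2\le C)$ defines $\{\lambda\}$ for some $C\in\N$.
\item[(b)] $f$ is definable in $\R_{an,\exp}$, and $\lambda$ is its only zero.
\end{enumerate}
\end{propn}
\begin{proof}
Let $\mathcal B$ be the real Banach space of functions $h(x)=H((x-i)/(x+i))$, where $H$ is bounded and holomorphic on $1/2<|z|<2$ and real on the unit circle. Its members are definable in $\R_{an}$. It contains $p(x)/(1+x^2)^j$ for all real polynomials $p$ of degree at most $2j$, so we can prescribe finitely many finite jets together with the value at $\infty$. For $(\lambda,h)\in\R\times\mathcal B$, put
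$$
f_{\lambda,h}(x)=\lambda+h(x)-h(\infty)\qquad\text{or}\qquad f_{\lambda,h}(x)=\exp\big(h(x)-(x-\lambda)^{-2}\big),
$$
the second extended by $0$ at $\lambda$. These satisfy (a) and (b) respectively.

Fix $r\ge1$ in $\N$ and a square system of rational polynomials in the $x_i$ and $f^{(j)}(x_i)$, with $j\le k$. Let $Z$ be the set of $(\lambda,h)$ for which the system has a solution $a$ with $a_1=\lambda$, $|a|\le r$ and $Q(a)\ge1/r$. This set is closed. By Baire's theorem it is enough to show that it has empty interior.

Let $(\lambda,h)\in Z$. There are finitely many such solutions; let $A$ be the set of their coordinates. We can choose $h_s$, tending to $h$ as $s\to0$, so that the $k$-jets of $f_{\lambda+s,h_s}$ and $f_{\lambda,h}$ on $A$ differ by $O(s^2)$. In the first case interpolation makes them equal. In the second it makes them equal on $A\setminus\{\lambda\}$, and at $\lambda$ both are $O(s^2)$.

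Suppose that $(\lambda+s,h_s)\in Z$ for a sequence of nonzero $s\to0$. Along a subsequence, the witnesses $a_s$ converge to one of the original solutions $a$. The perturbed system is $O(s^2)$ at $a$, and $a$ is regular, so $a_s-a=O(s^2)$. But the first coordinates of $a_s$ and $a$ differ by $s$, a contradiction.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{noeth} uses finite generation of the algebra $R$. We do not know whether it remains true for differential rings which are only assumed to be Noetherian as rings, as in \cite{rexp}.
\end{rmk}

\end{document}
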